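\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notn}[equation]{Notation}
\newtheorem{subsec}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}\ }{\end{subsec}}

\newcommand{\bS}[1]{\mathbf{S}^{#1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Ud}{\bU_{\bullet}}
\newcommand{\Wd}{\bW_{\bullet}}
\newcommand{\Fc}[1]{\mathcal{F}_{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
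\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1:}\quad}

\begin{document}

\title{An inductive decomposition of unstable homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Blanc, and Sen proved that the homotopy groups of finite wedges of
simply-connected spheres are generated by the fundamental classes and their
Whitehead products, under sums, compositions, and higher order simplicial
operations. We give a short proof by induction on the degree. It uses no
localization, no cohomology calculations, and no form of the Hopf invariant one
theorem, and it controls the indeterminacy of every operation involved.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{cint}

Cohen's decomposition theorem \cite{Co} builds the stable homotopy groups of
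spheres out of the classes of Hopf invariant one, by means of compositions and
higher Toda brackets. In \cite{BBS1}, Basu, Blanc, and Sen introduced
\emph{higher order simplicial operations}, and proved an unstable analogue in
which the only generators are fundamental classes and Whitehead products. The
purpose of this note is to give a short proof of their theorem.

The operations are recalled in Section \ref{cops}. They assign to a simplicial
space $\Wd$ and a class $f\in\pi_k\bW_n$ a set of values
$\lra{\Wd;f}\subseteq\pi_{k+n}\|\Wd\|$. This set is either empty or a coset of
a subgroup, called the \emph{indeterminacy}.

\begin{defn}\label{dgen}
Let $\Pi_{>1}$ be the set of classes in $\pi_\ast\bV$, as $\bV$ ranges over the
finite wedges of simply-connected spheres. Start with a set $\Fc{0}$ of classes,
always taken to include the zero classes. For $r\geq1$, let $\Fc{r}$ consist of
$\Fc{r-1}$ together with:
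\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item all $\ZZ$-linear combinations of classes in $\Fc{r-1}$;
\item all composites $\bS{N}\to\bV'\to\bV$ of two maps in $\Fc{r-1}$;
\item all values of operations $\lra{\Wd;f}$, where $\|\Wd\|\simeq\bV$, each
$\bW_n$ is a finite wedge of spheres, and the face maps of $\Wd$, the class $f$,
and the indeterminacy all lie in $\Fc{r-1}$.
\end{enumerate}
Here a map out of a wedge of spheres lies in $\Fc{r-1}$ if its restriction to
each summand does. If every class in $\Pi_{>1}$ lies in some $\Fc{r}$, we say
that $\Fc{0}$ \emph{generates $\Pi_{>1}$ of higher order}.
\end{defn}

This is \cite[Definition 0.3]{BBS1}, with the condition on $f$ made explicit and
the condition on the indeterminacy added. These conditions can only strengthen
the following statement, which is \cite[Theorem C]{BBS1}:

\begin{thma}
The fundamental classes (the inclusions of the wedge summands) and their
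Whitehead products generate $\Pi_{>1}$ of higher order.
\end{thma}
\noindent See Theorem \ref{tmain} below.

\medskip
The spheres in (iii) may be circles, in which case their fundamental classes and
Whitehead products (that is, commutators) count as part of $\Fc{0}$. Exactly as
in \cite[\S 5]{BBS1}, we need such an operation only once, to produce the Hopf
map $\eta_2\in\pi_3\bS{2}$.

The proof in \cite{BBS1} has three stages. First, simplicial approximations
reduce the problem to classes with non-zero Hurewicz image in the connected
covers of spheres. Next, these classes are determined by a Serre spectral
sequence calculation at each prime, together with the Hopf invariant one
theorems of \cite{A,L}. Finally, the classes $\eta_2$, $\nu_4$, $\sigma_8$, and
$\alpha_1(p)$ are decomposed one at a time.

We avoid the first two stages altogether. The $m$-sphere is the realization of a
simplicial space which has a wedge of $n$ copies of $\bS{m-1}$ in dimension $n$,
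and thus a point in dimension $0$. We show that every class in $\pi_N\bS{m}$ is a
value of an operation on this simplicial space, whose input has degree less than
$N$. Theorem A then follows by induction on $N$. The same induction sharpens the
corollary at the end of \cite[\S 4]{BBS1}, where the generators include all the
Hopf maps and the classes $\alpha_1(p)$:

\begin{thmb}
The fundamental classes and $\eta_2$ generate $\Pi_{>1}$ of higher order, using
only simply-connected spheres in \textup{(iii)}.
\end{thmb}
\noindent See Theorem \ref{thopf} below.

\begin{remark}\label{rcredit}
The closest earlier work is \cite[\S 5]{BBS1}. The simplicial spaces just
described appear there, as do the observation that they have nothing in
filtration $0$ and the commutator representing $\eta_2$. The treatment of
$\alpha_1(p)$ given there is essentially one instance of our inductive step. The
point of this note is that the step applies to all classes, so there is no need
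to know which ones are indecomposable.

Our two auxiliary results are versions of known facts, and are proved here in
full. Lemma \ref{lshift} is a form of the spiral exact sequence of Dwyer, Kan,
and Stover \cite{DKS}; compare \cite[Appendix A]{BRS} for an approach through
quotients of simplices. Proposition \ref{pcircles} recasts Milnor's free group
model for the loop space of a suspension \cite{Mi}, whose Moore cycles were
studied by Wu \cite{Wu}; see also \cite{K}. We use no results from \cite{BBS1}
or its sequel \cite{BBS2}, and we do not reprove the statements about Hurewicz
images in \cite[Theorems A and B]{BBS1}.
\end{remark}

\begin{notn}\label{snot}
A \emph{space} is a pointed simplicial set, and a \emph{simplicial space} is a
simplicial object in spaces. Weak equivalences, cofibration sequences, and
suspensions of simplicial spaces are defined in each simplicial dimension
separately, and $[-,-]$ denotes maps in the homotopy category. The realization
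$\|\Wd\|$ is the diagonal. It is a model for the homotopy colimit, and it
preserves weak equivalences, cofibration sequences, and suspensions (see
\cite[Ch.\ IV]{GJ}).

For a space $\bA$ and a pointed simplicial set $K$, let $\bA\otimes K$ be the
simplicial space with $\bA\wedge K_n$ in dimension $n$. Thus
\[
\|\bA\otimes K\|=\bA\wedge K\qquad\text{and}\qquad
[\bA\otimes\Delta^n_+,\,\Wd]=[\bA,\bW_n].
\]
We write $S^n:=\Delta^n/\partial\Delta^n$ (with $S^0=\Delta^0_+$) for spheres in
the simplicial direction. The space $\bS{k}$ is the $k$-fold smash power of
$\bS{1}:=\Delta^1/\partial\Delta^1$. We fix equivalences
$\bS{k}\wedge S^n\simeq\bS{k+n}$; the choice affects only signs. Note that every
face map of $\bS{k}\otimes K$ restricts on each wedge summand to a fundamental
class or to zero.
\end{notn}

\section{Simplicial operations and their indeterminacy}
\label{cops}

We begin by rewriting the operations of \cite[\S 1]{BBS1} in terms of maps of
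simplicial spaces.

\begin{mysubsection}{The operations}\label{sops}
Let $\Wd$ be a simplicial space and $f\in\pi_k\bW_n$, with $n,k\geq1$.
\emph{Full data} for the $(n+1)$st order operation on $f$ is a homotopy coherent
map
\begin{equation}\label{eqdata}
(\bS{k},\ast,\dotsc,\ast)~\longrightarrow~(\bW_n,\bW_{n-1},\dotsc,\bW_0)
\end{equation}
of $n$-truncated restricted simplicial spaces (that is, with face maps only),
given by $f$ in dimension $n$. The source has homotopy colimit $\bS{k+n}$, and
the resulting class in $\pi_{k+n}\|\Wd\|$ is the corresponding \emph{value}.

The forgetful functor from simplicial spaces to $n$-truncated restricted ones has
a left adjoint, which puts a point in each dimension above $n$ and then freely
adds degeneracies. This adjoint is given by a wedge in each dimension, so it
preserves weak equivalences. It is therefore the homotopy left Kan extension, and
does not change homotopy colimits. It takes the source of \eqref{eqdata} to
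$\bS{k}\otimes S^n$. Hence the homotopy classes of maps \eqref{eqdata} are the
elements of
\[
D_{n,k}\Wd~:=~[\bS{k}\otimes S^n,\,\Wd]~.
\]
We use this notation for $n=0$, too. Since $\bS{k}\otimes S^n$ is a suspension,
$D_{n,k}\Wd$ is a group, and we have homomorphisms
\[
\pi_k\bW_n~\xleftarrow{\ e\ }~D_{n,k}\Wd~\xrightarrow{\ v\ }~\pi_{k+n}\|\Wd\|~,
\]
where $e$ is induced by $\Delta^n_+\to S^n$ and $v(g):=\|g\|$. The set of values
on $f$ is thus $\lra{\Wd;f}=v(e^{-1}(f))$, with indeterminacy $v(\Ker e)$.
\end{mysubsection}

\begin{lemma}\label{lshift}
For $n,k\geq1$ there is a map
$\delta\colon\bS{k}\otimes S^n\to\bS{k+1}\otimes S^{n-1}$ in the homotopy
category of simplicial spaces such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\|\delta\|$ is an equivalence;
\item for every $\Wd$, the sequence
$D_{n-1,k+1}\Wd\xrightarrow{\delta^\ast}D_{n,k}\Wd\xrightarrow{e}\pi_k\bW_n$
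is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq j\leq n+1$, let $P^n_j$ be the quotient of $\Delta^n_+$ obtained by
collapsing the faces numbered $0,\dotsc,j-1$ to the base point. Its other
simplices are the monotone maps $[q]\to[n]$ whose image contains
$0,\dotsc,j-1$. Thus $P^n_0=\Delta^n_+$ and $P^n_{n+1}=S^n$. For $j\leq n$, the
simplices of $P^n_j$ which omit the vertex $j$ form a copy of $P^{n-1}_j$. We
obtain cofibration sequences
\begin{equation}\label{eqcof}
\bS{k}\otimes P^{n-1}_j~\to~\bS{k}\otimes P^n_j~\to~\bS{k}\otimes P^n_{j+1}
~\to~\bS{k+1}\otimes P^{n-1}_j~.
\end{equation}

Let $\delta$ be the last map in \eqref{eqcof} for $j=n$. Since $P^n_n$ is the
quotient of $\Delta^n$ by a horn, it is weakly contractible, and (a) follows.
Moreover, the image of $\delta^\ast$ is the kernel of
$D_{n,k}\Wd\to[\bS{k}\otimes P^n_n,\Wd]$.

For $j<n$, the codegeneracy $[n]\to[n-1]$ which identifies $j$ with $j+1$
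induces a retraction $P^n_j\to P^{n-1}_j$. The last map in \eqref{eqcof} is then
null, so
\[
[\bS{k}\otimes P^n_{j+1},\,\Wd]~\longrightarrow~[\bS{k}\otimes P^n_j,\,\Wd]
\]
is injective. Composing these maps, we see that $[\bS{k}\otimes P^n_n,\Wd]$
injects into $[\bS{k}\otimes P^n_0,\Wd]=\pi_k\bW_n$. This proves (b).
\end{proof}

Now fix $N\geq2$, and for $0\leq n\leq N-1$ set
\[
\Phi_n~:=~v(D_{n,N-n}\Wd)~\subseteq~\pi_N\|\Wd\|~.
\]
Thus $\Phi_0$ is the image of $\pi_N\bW_0$, while for $n\geq1$ the subgroup
$\Phi_n$ consists of all values of the operations $\lra{\Wd;f}$ with
$f\in\pi_{N-n}\bW_n$.

\begin{corollary}\label{cindet}
For $1\leq n\leq N-1$, the operations $\lra{\Wd;f}$ with $f\in\pi_{N-n}\bW_n$
have indeterminacy $\Phi_{n-1}$. In particular, $\Phi_{n-1}\subseteq\Phi_n$, with
equality if $\pi_{N-n}\bW_n=0$.
\end{corollary}

\begin{proof}
By Lemma \ref{lshift}, $\Ker e$ is the image of $\delta^\ast$, and
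$v(\delta^\ast g)=\|g\|\circ\|\delta\|=\pm v(g)$.
\end{proof}

\section{Wedges of circles}
\label{ccirc}

For a simplicial wedge of circles, the operations can be read off from the
fundamental groups.

\begin{mysubsection}{Simplicial groups}\label{sgroups}
We use two standard facts about a simplicial group $G$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $G$ is a Kan complex, so every class in $\pi_nG$ is represented by a
simplicial map $S^n\to G$, that is, by a \emph{Moore cycle}: an element of $G_n$
all of whose faces are trivial. For $n\geq1$, the group $\pi_nG$ is the quotient
of the group of Moore cycles by the subgroup of boundaries, which is normal in
$G_n$ (see \cite[\S 17]{Ma}).
\item Let $BG$ be the simplicial space with the nerve of $G_n$ in dimension $n$,
and let $i\colon\bS{1}\otimes G\to BG$ be the inclusion of the edges of these
nerves. The adjoint $G\to\Omega\|BG\|$ of $\|i\|$ is a weak equivalence (see
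\cite[Proposition 1.5]{S}).
\end{enumerate}
\end{mysubsection}

\begin{prop}\label{pcircles}
Let $K$ be a pointed simplicial set, $\Ud:=\bS{1}\otimes K$, and $G$ the
simplicial group with $G_n:=\pi_1\bU_n$. For each $N\geq2$ there is an
isomorphism $\pi_{N-1}G\cong\pi_N\|\Ud\|$ which takes the class of a Moore cycle
$z\in\pi_1\bU_{N-1}$ to the unique value of $\lra{\Ud;z}$. In particular,
$\Phi_{N-1}=\pi_N\|\Ud\|$.
\end{prop}

\begin{proof}
Each $\bU_n$ is a wedge of circles, so it is aspherical, and $G_n$ is free on
$K_n\setminus\{\ast\}$. The composite
$\Ud=\bS{1}\otimes K\to\bS{1}\otimes G\xrightarrow{i}BG$ is therefore a weak
equivalence, and we may replace $\Ud$ by $BG$. The isomorphism is the one given
by \S\ref{sgroups}(b). It takes the class of $z\colon S^{N-1}\to G$ to the
realization of
\[
g~:=~i\circ(\bS{1}\otimes z)\colon~\bS{1}\otimes S^{N-1}~\longrightarrow~BG~.
\]
Since $e(g)=z$, this is a value of $\lra{\Ud;z}$. Finally, $\pi_k\bU_n=0$ for
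$k\geq2$, so Corollary \ref{cindet} shows that the indeterminacy is
$\Phi_{N-2}=\dotsb=\Phi_0=0$.
\end{proof}

\begin{corollary}\label{ceta}
Let $\Ud=\bS{1}\otimes S^1$, and let $x$ and $y$ be the fundamental classes of
$\bU_2=\bS{1}\vee\bS{1}$. The operation $\lra{\Ud;[x,y]}$ has the unique value
$\pm\eta_2$.
\end{corollary}

\begin{proof}
Here $G_1\cong\ZZ$ is generated by a class $\iota$, and $G_2$ is free on
$x=s_0\iota$ and $y=s_1\iota$. The map $(d_0,d_2)\colon G_2\to G_1\times G_1$ is
the abelianization, and $d_1$ factors through it. So the Moore cycles in $G_2$
form the commutator subgroup, which is generated by the conjugates of $[x,y]$.
As the boundaries are normal in $G_2$, conjugation induces automorphisms of
$\pi_2G\cong\pi_3\bS{2}\cong\ZZ$. All conjugates of $[x,y]$ therefore represent
the same class up to sign, and this class must be a generator.
\end{proof}

\begin{remark}\label{rcircles}
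Any wedge of simply-connected spheres is equivalent to some $\bS{1}\wedge K$. By
Proposition \ref{pcircles}, each of its homotopy classes is thus the unique value
of a single operation, applied to a word in the fundamental classes of a wedge of
circles. The next section shows how to manage without circles once $\eta_2$ is
available.
\end{remark}

\section{Suspensions}
\label{csusp}

The simplicial space $\bS{m-1}\otimes S^1$ has realization $\bS{m}$, and in
dimension $n$ it is a wedge of $n$ copies of $\bS{m-1}$.

\begin{prop}\label{psusp}
For $m,N\geq2$ and $\Wd=\bS{m-1}\otimes S^1$, we have $\Phi_0=0$ and
$\Phi_{N-1}=\pi_N\bS{m}$.
\end{prop}

\begin{proof}
The first claim holds because $\bW_0=\ast$. For the second, let $h$ be the
composite
\[
\Ud:=\bS{1}\otimes S^{m-1}~\xrightarrow{\delta}~\bS{2}\otimes S^{m-2}
~\xrightarrow{\delta}~\dotsb~\xrightarrow{\delta}~\bS{m-1}\otimes S^1=\Wd~.
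\]
By Lemma \ref{lshift}(a), $\|h\|$ is an equivalence. By Proposition
\ref{pcircles}, any class in $\pi_N\|\Wd\|$ thus has the form
$\|h\|\circ\|g\|=v(h\circ g)$ for some $g\in D_{N-1,1}\Ud$.
\end{proof}

Recall Hilton's Theorem \cite{H}: if $\bV$ is a finite wedge of simply-connected
spheres, each class in $\pi_N\bV$ is a finite sum of composites $w\circ\beta$,
where $w\in\pi_m\bV$ is a fundamental class or an iterated Whitehead product of
such, $\beta\in\pi_N\bS{m}$, and $2\leq m\leq N$.

\begin{thm}\label{tmain}
Let $\Fc{0}$ consist of the fundamental classes and the Whitehead products of
pairs of them. For each $N\geq2$ there is an $r$ such that $\Fc{r}$ contains all
classes of $\Pi_{>1}$ of degree at most $N$.
\end{thm}

\begin{proof}
We use induction on $N$. For $N=2$, the group $\pi_2\bV$ is generated by
fundamental classes. Now let $N\geq3$, and suppose that $\Fc{r}$ contains all
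classes of degree less than $N$. We may assume $r\geq2$, so that $\eta_2\in\Fc{r}$
by Corollary \ref{ceta}.

\step{1}
Let $m\geq3$ and $\Wd=\bS{m-1}\otimes S^1$. We show by induction on $n$ that the
subgroups $\Phi_n\subseteq\pi_N\bS{m}$ satisfy $\Phi_n\subseteq\Fc{r+n}$, starting
from $\Phi_0=0$.

For $n\geq1$, any class in $\Phi_n$ is a value of $\lra{\Wd;f}$ for some
$f\in\pi_{N-n}\bW_n$. Since $\bW_n$ is a finite wedge of simply-connected spheres
and $N-n<N$, we have $f\in\Fc{r}$. The face maps of $\Wd$ lie in $\Fc{0}$. By
Corollary \ref{cindet}, the indeterminacy is $\Phi_{n-1}\subseteq\Fc{r+n-1}$.
Thus Definition \ref{dgen}(iii) applies, and $\Phi_n\subseteq\Fc{r+n}$.

By Proposition \ref{psusp}, we conclude that $\pi_N\bS{m}\subseteq\Fc{r+N-1}$ for
all $m\geq3$.

\step{2}
The Hopf fibration shows that $\pi_N\bS{2}=\eta_2\circ\pi_N\bS{3}$. Hence
$\pi_N\bS{2}\subseteq\Fc{r+N}$.

\step{3}
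Consider a summand $w\circ\beta$ in Hilton's Theorem. By Steps 1 and 2,
$\beta\in\Fc{r+N}$. If $w$ is not a fundamental class, then $w=[w',w'']$ for
classes $w'$ and $w''$ of degrees $a,b<N$. In this case $w$ is the composite of
$[\iota_a,\iota_b]\in\Fc{0}$ with $(w',w'')\colon\bS{a}\vee\bS{b}\to\bV$, so
$w\in\Fc{r+1}$. In either case $w\circ\beta\in\Fc{r+N+1}$, and therefore
$\pi_N\bV\subseteq\Fc{r+N+2}$ for every $\bV$.
\end{proof}

This completes the proof of Theorem A.

\section{The Hopf map}
\label{chopf}

If $\eta_2$ is taken as a generator, both the circles and the Whitehead products
can be dispensed with.

\begin{thm}\label{thopf}
The conclusion of Theorem \ref{tmain} holds when $\Fc{0}$ consists of the
fundamental classes and $\eta_2$, and only simply-connected spheres are allowed
in Definition \ref{dgen}\textup{(iii)}.
\end{thm}

\begin{proof}
We repeat the induction. Steps 1 and 2 are unchanged. For Step 3, it suffices to
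show that each of the finitely many classes
$[\iota_a,\iota_b]\in\pi_N(\bS{a}\vee\bS{b})$ with $a+b-1=N$ lies in some
$\Fc{s}$, since those of lower degree lie in $\Fc{r}$.

For $a=b=2$, this follows from the identity
\[
(\iota+\iota')\circ\eta_2~=~\iota\circ\eta_2+\iota'\circ\eta_2\pm[\iota,\iota']
\]
(see \cite[Ch.\ XI]{Wh}). Otherwise we may assume $b\geq3$, and we set
\[
\Wd~:=~(\bS{a}\otimes S^0)\vee(\bS{b-1}\otimes S^1)~.
\]
Iterating $\delta$ on each summand gives a map
$\bS{1}\otimes(S^{a-1}\vee S^{b-1})\to\Wd$ whose realization is an equivalence.
As in Proposition \ref{psusp}, it follows that
$\Phi_{N-1}=\pi_N(\bS{a}\vee\bS{b})$. The subgroup $\Phi_0$ is the image of
$\pi_N\bS{a}$, so it lies in $\Fc{r+N+1}$ by Steps 1 and 2. The argument of
Step 1 now shows that $\Phi_n\subseteq\Fc{r+N+1+n}$ for each $n$.
\end{proof}

\begin{remark}\label{rsharp}
Without the condition on the indeterminacy, circles would not be needed in
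Theorem A either, but for a trivial reason: if $\Wd=\bS{2}\otimes S^0$, then
$\Phi_0=\pi_3\bS{2}$, so $\eta_2\in\lra{\Wd;0}$. With that condition, the one use
of circles cannot be avoided.

To see this, allow only simply-connected spheres in (iii), and let $\Fc{0}$ be as
in Theorem A. Let $T_{\bV}\subseteq\pi_3\bV$ be the subgroup generated by the
$3$-dimensional fundamental classes and the Whitehead products of $2$-dimensional
classes. We claim, by induction on $r$, that
$\Fc{r}\cap\pi_3\bV\subseteq T_{\bV}$ for all $\bV$. This property is clearly
preserved by (i) and (ii). For (iii), we may assume that $\bV$ has a
$2$-dimensional fundamental class $\iota$, since otherwise $T_{\bV}=\pi_3\bV$. As
all the $\bW_n$ are simply-connected, $\pi_2\bW_0\to\pi_2\bV$ is onto, by the
Hurewicz Theorem and the homology spectral sequence of $\Wd$. Hence
$\iota\circ\eta_2$ lies in $\Phi_0$, and so in the indeterminacy of every
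operation with values in $\pi_3\bV$. But $\iota\circ\eta_2\notin T_{\bV}$, because
the projection of $\bV$ onto this $2$-sphere takes $T_{\bV}$ to
$2\ZZ\cdot\eta_2$. Thus (iii) never applies to $\pi_3\bV$, and $\eta_2$ is not
generated.
\end{remark}

\end{document}
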